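\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ad}{\mathbb A}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mpt}{\widetilde{\SL}_2(\ZZ)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\saw}{\operatorname{saw}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\OO}{\mathcal O}
\newcommand{\gt}[1]{\mathfrak{#1}}
\newcommand{\lea}{\lessapprox}
\newcommand{\gea}{\gtrapprox}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\numberwithin{equation}{subsection}

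\begin{document}

\title{\textsc{The Finiteness Threshold for\\ Mock Jacobi Theta Functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Duncan proved that the mock Jacobi theta functions of weight one with poles of order at most $\frac1{4m}$, where $m$ is the index, span a finite-dimensional space. We extend finiteness to the whole range in which it holds. For every $\delta<\frac1{24}$, the mock theta functions with poles of order at most $\delta$, of all indices and levels together, span a finite-dimensional space modulo modular forms. More precisely, a shadow of any large conductor $m$ forces a pole of order greater than $\frac1{24}-m^{-c}$, for an absolute $c>0$. We show that $\frac1{24}$ is sharp, that $c$ cannot exceed $\frac12$, and that the quotient by modular forms is necessary. The proof uses the recent zero-free half-plane for Dirichlet $L$-functions.
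\end{abstract}

\tableofcontents

\section{Introduction}

A mock theta function that is not modular must have a pole at some cusp. The order of that pole controls the growth of its coefficients, and the examples that occur in Ramanujan's work and in umbral moonshine have remarkably small poles. In this work we locate the exact point at which small poles stop being a sporadic phenomenon.

\subsection{Questions}

Let $\phi=\sum_r h_r\theta_{m,r}$ be a mock Jacobi form of weight $1$ and index $m$. Cheng--Duncan \cite{CD} call $\phi$ a \emph{mock Jacobi theta function} if the shadows of the $h_r$ are unary theta series, and call it \emph{optimal} if $h_r=O(q^{-1/4m})$ for all $r$. Their main theorem (Theorem 1.2.1 of loc.\ cit.) attaches a basis for the optimal mock Jacobi theta functions to $34$ genus zero groups. In particular, there are no examples with $m>78$.

Optimality permits one polar exponent, and it becomes more severe as $m$ grows. A fixed bound $h_r=O(q^{-\delta})$ permits all polar discriminants up to $4\delta m$.

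\begin{quest}\label{q1}
For which $\delta$ does the condition $h_r=O(q^{-\delta})$ still lead to a finite classification, when all indices are considered at once?
\end{quest}

The forms in \cite{CD} belong to the full modular group, whereas classical mock theta functions are usually presented on congruence subgroups.

\begin{quest}\label{q2}
Does finiteness survive when the level is arbitrary too?
\end{quest}

Finally, an optimal form is determined by its shadow, because there are no optimal weak Jacobi forms of weight $1$ \cite{DMZ}.

\begin{quest}\label{q3}
Do the forms with vanishing shadow remain scarce when optimality is relaxed?
\end{quest}

\subsection{Main Results}

The unary theta series of weight $\frac32$ span a direct sum $\mathcal T=\bigoplus_{m,\alpha}\mathcal T_{m,\alpha}$ of irreducible $\mpt$-modules, where $\mathcal T_{m,\alpha}$ first occurs at index $m$ (cf.\ \S\ref{sec:unary}). The \emph{conductor} of a non-zero element of $\mathcal T$ is the largest $m$ at which it has a non-zero component.

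By a \emph{mock theta function} we mean the holomorphic part $h$ of a harmonic Maass form $\hat h$ of weight $\frac12$, on any $\Gamma(4M)$, whose shadow lies in $\mathcal T$. Its \emph{pole order} is the least $\delta\geq0$ such that
\[
(\hat h|_{\frac12}\gamma)(\tau)=O(e^{2\pi\delta\Im(\tau)})\quad\text{as }\Im(\tau)\to\infty,\quad\text{for all }\gamma\in\mpt.
\]
The pole order of a mock Jacobi theta function is the largest pole order of its theta-coefficients.

\begin{thm}\label{thm:main}
There are absolute constants $c>0$ and $m_0$ such that every mock theta function whose shadow has conductor $m\geq m_0$ has pole order greater than $\frac1{24}-m^{-c}$.
\end{thm}

No condition is placed on the factorization of $m$, on the level, or on the nature of the coefficients. In terms of discriminants, the polar range $\{1\}$ of \cite{CD} is replaced by $[1,\frac m6-4m^{1-c}]$. Because every large $m$ is covered, we obtain a finiteness theorem.

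\begin{cor}\label{cor:finite}
Let $0\le\delta<\frac1{24}$. The shadows of all mock theta functions of pole order at most $\delta$ span a space of dimension $O((\frac1{24}-\delta)^{-2/c})$. There are finitely many mock Jacobi theta functions $\phi_i$ such that every mock Jacobi theta function of weight $1$ and pole order at most $\delta$, of any index, is a weak Jacobi form plus a linear combination of the $\phi_i(\tau,dz)$ with $d\geq1$.
\end{cor}

Our second main result shows that these statements have the right shape.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item If $m=\frac12(3u^2-1)$ with $u\geq3$ odd, then there is a mock Jacobi theta function of weight $1$ and index $m$ whose shadow has conductor $m$, and whose pole order is less than $\frac1{24}-\frac1{30\sqrt m}$.
\item If $\ell\equiv1\bmod840$ is prime, then there is a non-zero weak Jacobi form of weight $1$ and square-free index $210\ell$ with pole order at most $\frac4{105}<\frac1{24}$.
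\end{enumerate}
\end{thm}

Thus the shadows span a finite-dimensional space if and only if $\delta<\frac1{24}$, which answers Questions \ref{q1} and \ref{q2}. The answer to Question \ref{q3} is no, so the weak Jacobi forms cannot be omitted from Corollary \ref{cor:finite}.

We note the limits of these results. The constant $c$ that we obtain is very small, and we do not know whether every $c<\frac12$ is admissible. We do not compute $m_0$, so we do not recover the explicit list of \cite{CD}. Also, Theorem \ref{thm:main} relies on the zero-free half-plane of the preprint \cite{Ope}, stated below as Theorem \ref{thm:qrh}. Any fixed zero-free half-plane $\Re(s)>\sigma_1$ with $\sigma_1<1$ would serve. Theorem \ref{thm:sharp} is independent of it.

Apart from \cite{CD}, the closest earlier work that we know of is constructive. Dabholkar--Murthy--Zagier searched for forms with small poles at many small indices in \S9 of \cite{DMZ}. Bruinier--Schwagenscheidt \cite{BS} produced rational mock modular forms for arbitrary unary theta shadows, and Li--Schwagenscheidt \cite{LS} did so with bounded denominators and pole order at most $\frac16$. Series governed by Pell equations, like those behind Theorem \ref{thm:sharp}(1), appear in \cite{CDS}.

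\subsection{Methods}

If $h$ has pole order below $\frac1{24}$ then $\eta h$ decays at every cusp. We show that it is the sum of an indefinite theta series for $K_0=\QQ(\sqrt{6m})$ and a cusp form of weight one. This use of signature $(1,1)$ follows Zwegers \cite{Zwe} and Li--Schwagenscheidt \cite{LS}, and the averaging over a closed geodesic goes back to Hecke \cite{He1} (see also \cite{CL}). If Theorem \ref{thm:main} failed, the cusp form would cancel about $m^{1-c}$ initial coefficients of the theta series.

By Deligne--Serre \cite{DS} the cusp form is a combination of Artin forms. The non-dihedral ones have only finitely many possible normalized Hecke eigenvalues, a fact exploited by Duke \cite{Duk}. One short Hecke operator removes them, together with all forms induced from imaginary quadratic fields.

The main difficulty lies in the forms induced from real quadratic fields. If $m$ has $k$ prime factors then there are about $2^k$ such fields. Removing those other than $K_0$ by Hecke operators at inert primes would take about $k$ primes, and their product can exceed $m$. Such an argument cannot reach all indices, so it cannot prove finiteness.

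Instead we treat all the fields together. We represent the forms by step functions on unions of closed geodesics, and recover these functions from their first $m^{1-10c}$ coefficients, up to an operator of small Schatten norm. The ingredients are a sieve, lattice point counting and subconvexity. It follows that the combinations whose initial coefficients vanish form a space of dimension $m^{o(1)}$ (Proposition \ref{prop:indep}). But a single counterexample would have $m^{c-o(1)}$ independent Hecke translates in that space. This opposition of a trace bound and a large multiplicity is in the spirit of Sarnak--Xue \cite{SX}.

\subsection{Overview}

Notation is collected in \S\ref{sec:notn}, and the results that we quote are in \S\ref{sec:back}. The independence result for real quadratic fields is proved in \S\ref{sec:real}. In \S\ref{sec:mock} we apply it to mock theta functions and prove the main results.

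\section{Notation Guide}\label{sec:notn}

\begin{list}{}{\itemsep 0pt \labelwidth 15ex \leftmargin 17ex}
\item[$A\lea B$] $A\ll_\epsilon m^\epsilon B$ for every $\epsilon>0$. Divisor functions of integers $m^{O(1)}$ are $\lea1$. In the proof of Theorem \ref{thm:main} we always take $m$ sufficiently large.
\item[$\|\cdot\|_{2j}$] The Schatten norm, $\|A\|_{2j}^{2j}=\tr((AA^*)^j)$. It is non-increasing in $j$. For $j\in\ZZ^+$ it does not decrease if the entries of $A$ are replaced by upper bounds for their absolute values.
\item[$\chi_{12}$, $\chi_K$] The character $(\frac{12}{\cdot})$, and the character of a quadratic field $K$.
\item[$\ex(x)$, $q$, $v$] We set $\ex(x)=e^{2\pi ix}$, $q=\ex(\tau)$ and $v=\Im(\tau)$.
\item[$\eta$] The Dedekind eta function, $\eta=\frac12\sum_{s\in\ZZ}\chi_{12}(s)q^{s^2/24}$.
\item[$N$, $\ZZ_N$, $K_0$] We set $N=24m$, $\ZZ_N=\prod_{p|N}\ZZ_p$ and $K_0=\QQ(\sqrt{6m})$.
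\item[$\gt n$, $\Nm\gt n$, $\bar{\gt n}$] An ideal of a quadratic field, its norm, and its conjugate. Ideals are integral and prime to $N$ unless we say otherwise. We identify $\gt n$ with an idele that generates it and is $1$ at the places over $N\infty$. It is \emph{primitive} if no rational prime divides it.
\item[$O_m$] The group of $a\bmod 2m$ with $a^2\equiv1\bmod 4m$. It consists of the sign changes of the $p$-components of $\ZZ/2m\ZZ$ for $p|m$, so a character $\alpha$ of $O_m$ is a family of signs $\alpha_p$.
\item[$\rad(m)$] The product of the primes dividing $m$.
\item[$\theta_{m,r}$, $\Theta_m$] The series $\sum_{n\equiv r\bmod 2m}q^{n^2/4m}\ex(nz)$, and the $\mpt$-module that these series span.
\end{list}

\section{Modular Forms and $L$-Functions}\label{sec:back}

\subsection{Unary Theta Functions}\label{sec:unary}

Let $\alpha$ be a character of $O_m$ with $\alpha(-1)=-1$. Let $V_{m,\alpha}$ be the space of functions $\omega$ on $\ZZ/2m\ZZ$ such that $\omega(ar)=\alpha(a)\omega(r)$ for $a\in O_m$, and $\sum_{i\bmod p}\omega(pr+2mi/p)=0$ for all $r$ whenever $p^2|m$. Set
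\[
\theta_\omega=\sum_{r\in\ZZ}\omega(r)rq^{r^2/4m},\qquad \mathcal T_{m,\alpha}=\{\theta_\omega\mid\omega\in V_{m,\alpha}\}.
\]
By a theorem of Skoruppa \cite{Sko} these are pairwise non-isomorphic irreducible $\mpt$-modules, and their sum $\mathcal T$ is the span of all unary theta series of weight $\frac32$. See Theorem 3.4.1 and the proof of Proposition 4.2.1 in \cite{CD}. Put $\beta(x)=\int_x^\infty t^{-1/2}e^{-\pi t}\,dt$.

\begin{lem}\label{lem:vector}
Suppose that a mock theta function has pole order $\delta$, and that its shadow has a non-zero component in $\mathcal T_{m,\alpha}$. Then there are mock theta functions $h_\omega$ of pole order at most $\delta$, linear in $\omega\in V_{m,\alpha}$, whose completions are
\begin{equation}\label{eq:hhat}
\hat h_\omega=h_\omega-\sum_{r\in\ZZ}\omega(r)\sgn(r)\beta(r^2v/m)q^{-r^2/4m}
\end{equation}
and transform by the Weil representation of $-r^2/4m$.
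\end{lem}
\begin{proof}
The $\mpt$-translates of the given completion span a module for a finite group, and all its elements have pole order at most $\delta$. The shadow map is antilinear and equivariant. Its image contains $\mathcal T_{m,\alpha}$, because $\mathcal T$ is multiplicity free. Choose an equivariant section over $\mathcal T_{m,\alpha}$, apply it to $\theta_{\bar\omega}$, and rescale.
\end{proof}

\subsection{Indefinite Theta Functions}\label{sec:indef}

For $x=(r,s)\in\RR^2$ and $t\in\RR$ set
\[
x_\pm=\frac s{\sqrt{24}}\pm\frac r{\sqrt{4m}},\qquad Q(x)=x_+x_-=\frac{ms^2-6r^2}{N},\qquad \nu_t(x)=e^{-t}x_+-e^tx_-.
\]
For an odd function $\omega$ on $\ZZ/2m\ZZ$ let $\varphi_\omega(r,s)=\frac12\omega(r)\chi_{12}(s)$, and define
\begin{align*}
\vartheta_{\omega,t}&=\sum_{x\in\ZZ^2}\varphi_\omega(x)\bigl(\sgn\nu_0(x)-\sgn\nu_t(x)\bigr)q^{Q(x)},\\
R_{\omega,t}&=\sum_{x\in\ZZ^2}\varphi_\omega(x)\sgn(\nu_t(x))\beta(\nu_t(x)^2v)q^{Q(x)}.
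\end{align*}
Both decay exponentially as $v\to\infty$. For $R_{\omega,t}$ this follows from $\beta(x)\le e^{-\pi x}$. In the situation of (\ref{eq:hhat}) we have $\eta\hat h_\omega=\eta h_\omega-R_{\omega,0}$.

Say that a family $F_\omega$, linear in $\omega$, has \emph{Weil type} if it transforms in weight $1$ by the Weil representation of $(\ZZ/2m\ZZ\oplus\ZZ/12\ZZ,Q)$, acting on $\varphi_\omega$. The family $\eta\hat h_\omega$ has Weil type. By Chapter 2 of \cite{Zwe}, so does
\begin{equation}\label{eq:zwegers}
\hat\vartheta_{\omega,t}=\vartheta_{\omega,t}-R_{\omega,0}+R_{\omega,t}.
\end{equation}
Let $\gamma\in\Gamma_0(N)$ have right-hand column $(b,d)$, and suppose that $bQ$ is integral on the support of $\varphi_\omega$. For a family of Weil type, the standard formula for the Weil representation on $\Gamma_0(N)$ (see \cite{Sch}) reads
\begin{equation}\label{eq:gamma0}
F_\omega|_1\gamma=\chi_{12}(d)\left(\frac{24m}{d}\right)F_{\omega(d\,\cdot)}.
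\end{equation}
In particular $F_\omega$ is invariant under $\Gamma(N)$.

\subsection{Forms of Weight One}\label{sec:wt1}

By \cite{DS}, each newform of weight one is $f_\rho=\sum\lambda_\rho(n)q^n$, where $\sum\lambda_\rho(n)n^{-s}$ is the $L$-function of an irreducible two-dimensional Artin representation $\rho$. Its level and character are the conductor and determinant of $\rho$. Either $\rho$ is induced from a Hecke character $\psi$ of a quadratic field, so that $\lambda_\rho(n)=\sum_{\Nm\gt n=n}\psi(\gt n)$, or its projective image is $A_4$, $S_4$ or $A_5$. In the latter cases every unramified prime $\ell$ satisfies
\begin{equation}\label{eq:exotic}
\lambda_\rho(\ell)^2/\det\rho(\ell)\in\{0,1,2,4,\tfrac12(3\pm\sqrt5)\}.
\end{equation}
Let $S_{[\rho]}$ be the span of the $f_{\rho'}(a\tau)$, with $\rho'$ a twist of $\rho$ and $a\in\QQ^+$. The space of all congruence cusp forms of weight one is the direct sum of the $S_{[\rho]}$. Each summand is stable under $\SL_2(\ZZ)$, since it is obtained by restricting the vectors of the automorphic representation $\pi$ of $\rho$ to $\SL_2$.

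\subsection{$L$-Functions}

\begin{thm}[\cite{Ope}; see also \cite{Liu}]\label{thm:qrh}
No Dirichlet $L$-function has a zero with $\Re(s)>\frac78$.
\end{thm}

We use only the following consequence of the explicit formula. If $\lambda$ is a character modulo $N$, and $\delta_\lambda$ is $1$ or $0$ according as $\lambda$ is principal or not, then
\begin{equation}\label{eq:pnt}
\sum_{x<\ell\le2x,\ \ell\text{ prime}}\lambda(\ell)\log\ell=\delta_\lambda x+O(x^{9/10}\log^2N).
\end{equation}

\begin{thm}[Michel--Venkatesh, Theorem 1.1 of \cite{MV}]\label{thm:mv}
There is an absolute $\sigma>0$ such that $L(\pi,\frac12)\ll C(\pi)^{1/4-\sigma}$ for every automorphic representation $\pi$ of $\GL_2$ over $\QQ$ with unitary central character, where $C(\pi)$ is the analytic conductor.
\end{thm}

By automorphic induction this applies, on the whole critical line, to unitary Hecke characters of quadratic fields. We may assume that $\sigma\le\frac1{100}$. We now fix
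\begin{equation}\label{eq:params}
\kappa=\frac\sigma{1000},\qquad j=\lceil1/\kappa\rceil,\qquad c=\frac\sigma{20j},\qquad X=m^{1-20c}.
\end{equation}

\section{Real Quadratic Fields}\label{sec:real}

In this section $6m$ is not a square, and $K$ is a real quadratic field whose discriminant $d_K$ divides $N$. There are $\lea1$ such fields, and $K_0$ is one of them. All estimates are uniform in $K$.

\subsection{Class Groups}\label{sec:class}

Let $f$ be the largest integer such that $D=d_Kf^2$ divides $6^{20}m$, and let $\OO$ be the order of discriminant $D$. Let $g$ be the product of the primes that divide $N$ but not $D$. These primes are at least $5$ and divide $m$ exactly once. We have $6^{19}|D$ and $Dg\ll m$. For $K=K_0$ we have $g=1$ and $\OO=\ZZ[2^83^9\sqrt{6m}]$.

Set $U_p=\OO_p^\times$ for $p\nmid g$. For $p|g$ let $U_p$ be the subgroup of $\OO_p^\times$ consisting of the elements of square norm. Define
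\[
U=\Ad_\QQ^\times\prod_pU_p,\qquad G=\Ad_K^\times/K^\times U.
\]
Write $[y]$ for the class in $G$ of an idele $y$, and note that $[\bar y]=[y]^{-1}$. Let $a_t$ be the idele $(e^t,e^{-t})$ at infinity. The group $G$ is a finite union of circles, which are the orbits of $a_t$, and we measure length by $t$. Each circle has length greater than $4$, since the length is the logarithm of a unit of $\OO$. The component group is an extension of the narrow class group of $\OO$ by a group of order $\lea1$. So the class number formula and genus theory give
\begin{equation}\label{eq:vol}
\operatorname{vol}(G)\lea\sqrt D,\qquad\#G[2]\lea1.
\end{equation}

For an idele $y$, let $\Lambda_y$ be the set of $\gamma\in K$ with $\gamma y^{-1}\in\OO_p$ for all $p$. Embed it in $\RR^2$ by $\gamma\mapsto\mathbf v=|y|^{1/2}(\gamma y^{-1})_\infty$. The image is a lattice of covolume $\sqrt D$ that depends only on $[y]$, and $|\mathbf v_1\mathbf v_2|\geq1$ for its non-zero vectors.

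The pairs $(\gt n,t)$ with $[\gt n]=[ya_t]$ correspond bijectively to the vectors of $\Lambda_y$ in the positive quadrant such that
\begin{equation}\label{eq:local}
\gamma y^{-1}\in U_p\quad\text{for all }p|N.
\end{equation}
Here $\bar{\gt n}$ is the ideal generated by $\gamma y^{-1}$, and $\mathbf v=\sqrt{\Nm\gt n}\,(e^t,e^{-t})$. Primitive ideals correspond to primitive vectors, and the multiples of an ideal $\gt d$ correspond to the vectors in a sublattice of index $\Nm\gt d$.

\begin{lem}\label{lem:count}
An arc in $G$ of length $O(1)$ contains the classes of $O(Z/\sqrt D+1)$ primitive ideals of norm at most $Z$. If $Z\geq D$, it contains the classes of $O(Z/\sqrt D)$ ideals of norm at most $Z$.
\end{lem}
\begin{proof}
The corresponding vectors lie in a triangle of area $O(Z)$ with a vertex at the origin. Order the primitive ones by slope. Consecutive ones span non-overlapping triangles of area at least $\frac12\sqrt D$, which gives the first claim. Summing over rational factors gives $O(Z/\sqrt D+\sqrt Z)$ ideals in all.
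\end{proof}

\subsection{Cells}\label{sec:cells}

For $K=K_0$ let $\mathcal J(Y)\subset G$ be the finite set of $[y]$ such that $\Lambda_y$ has a non-zero vector with $|\mathbf v_1|=|\mathbf v_2|\le\sqrt Y$. For $K\ne K_0$ let $\mathcal J(Y)$ be empty. We need two properties.
\begin{enumerate}
\item[(J1)] If $[y\gt k]\in\mathcal J(Y)$ then $[y]\in\mathcal J(Y\Nm\gt k)$. Indeed $\Lambda_{y\gt k}\subset\Lambda_y$ in $K$, and the two embeddings differ by the factor $\sqrt{\Nm\gt k}$.
\item[(J2)] If $n=\Nm\gt n$ is square-free and $n>Y$ then $[\gt n]\notin\mathcal J(Y)$. Indeed, a non-zero $\gamma\in\gt n$ with $\bar\gamma=\pm\gamma$ is divisible by $n$, so that $|\mathbf v_1\mathbf v_2|=|\Nm\gamma|/n\geq n$.
\end{enumerate}

Call $[y]$ \emph{thick} if $\Lambda_y$ has no non-zero vector shorter than $D^{1/4}$. Two independent vectors cannot both be so short. Hence on each maximal arc of non-thick points there is a single primitive short vector, up to sign. Its squared length has the form $2n\cosh2(t-t_0)$ with $n\geq1$. So such an arc has length $O(\log m)$, and it contains at most one point of $\mathcal J(m^{1/4})$. Also, since $D\geq m$ for $K_0$, every point within distance $10$ of $\mathcal J(m^{1/4})$ is non-thick.

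Choose a maximal $4$-separated set of thick points, and represent them by ideles $y_I$. By the previous paragraph, every component of $G\setminus\mathcal J(m^{6c})$ contains one of them. Assign each point of such a component to a nearest $[y_I]$ in that component. This partitions $G\setminus\mathcal J(m^{6c})$ into arcs $I$, which we call \emph{cells}. The cell $I$ contains $[y_Ia_t]$ for $|t|<2$ and has length $O(\log m)$. There are $\lea\sqrt D$ cells.

For fixed $\zeta>0$ define a matrix $M_\zeta$, indexed by cells, by
\[
M_\zeta(I,I')=\sum_{\substack{m^\zeta\le\Nm\gt b\le m\\ I[\gt b]^2\cap I'\ne\emptyset}}\frac1{\Nm\gt b}.
\]
Replacing $\gt b$ with $\bar{\gt b}$ shows that $M_\zeta$ is symmetric.

\begin{lem}\label{lem:walk}
For a fixed integer $k\geq1/\zeta$, the diagonal entries of $M_\zeta^{2k}$ are $\lea D^{-1/2}$. In particular $\|M_\zeta\|_{2k}\lea1$.
\end{lem}
\begin{proof}
Given $\gt b_1,\dots,\gt b_{2k}$ and a starting cell, there are $\lea1$ compatible sequences of cells. Put $\gt c=\prod\gt b_i$. If one of these sequences returns to its start, then $[\gt c]^2=[a_t]$ with $t=O(\log m)$. By (\ref{eq:vol}) this confines $[\gt c]$ to $\lea1$ arcs of unit length. Each $\gt c$ has $\lea1$ factorizations, and $D\le m^2\le\Nm\gt c\le m^{2k}$. Now sum $1/\Nm\gt c$ over dyadic ranges using Lemma \ref{lem:count}.
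\end{proof}

\subsection{Rough Ideals}

Call an ideal \emph{rough} if its norm has no prime factor below $m^\kappa$. We need many rough ideals in every cell. In almost every cell we also need them to have a very large prime factor.

\begin{lem}\label{lem:rough}
There are a set $\mathcal E$ of at most $m^{-\sigma}\sqrt D$ cells and, for every cell $I$, a set $S_I$ of $\gea X/\sqrt D$ rough ideals, with the following properties. Each $\gt n\in S_I$ has square-free norm in $[X,4X]$ and class $[y_Ia_t]$ with $|t|<2$. If $I\notin\mathcal E$, then each $\gt n\in S_I$ has a prime factor of norm greater than $\sqrt D$.
\end{lem}
\begin{proof}
Apply the lower bound beta sieve of dimension $2$ and level $m^{10\kappa}$ (Chapter 11 of \cite{FI}) to the conditions $p|\Nm\gt n$, for $p<m^\kappa$ and $p\nmid N$. Their densities are $1-\prod_{\gt p|p}(1-1/\Nm\gt p)\le2/p$. After inclusion-exclusion over the $\gt p|p$, we obtain weights $|\lambda_{\gt d}|\le1$, supported on $\Nm\gt d\le m^{20\kappa}$, such that
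\begin{equation}\label{eq:sieve}
\sum_{\gt d|\gt n}\lambda_{\gt d}\le\mathbf 1_{\gt n\text{ is rough}},\qquad\sum_{\gt d}\frac{\lambda_{\gt d}}{\Nm\gt d}\gg(\log m)^{-2}.
\end{equation}
Fix non-zero smooth functions $0\le W_1,W_2\le1$, supported in $(1,2)$ and $(-1,1)$ respectively. Regard $W_2$ also as a function on $G$, supported on the identity circle.

\emph{Almost all cells.} Set $P=m^\kappa\sqrt D$ and $Z=X/P$. Let $\gt p$ run over the split prime ideals with norm in $(P,2P]$. There are $\gea P$ of them, by (\ref{eq:pnt}). For $y\in G$ put
\[
\Sigma(y)=\sum_{\gt p,\gt k}\Bigl(\sum_{\gt d|\gt k}\lambda_{\gt d}\Bigr)W_1\Bigl(\frac{\Nm\gt k}Z\Bigr)W_2([\gt p\gt k]y^{-1})
=\frac1{\operatorname{vol}(G)}\sum_\mu\widehat W_2(t_\mu)A(\mu)B(\mu)\bar\mu(y).
\]
Here $\mu$ runs over the characters of $G$, with $\mu(a_t)=e^{it_\mu t}$. We have $A(\mu)=\sum_{\gt p}\mu(\gt p)$, and $B(\mu)$ is the corresponding weighted sum of $\mu(\gt k)$.

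The conductor of $L(s,\mu)$ is at most $Dg^2\ll m^2/D$. It has a pole only when $\mu=1$, since $\mu$ is trivial on $\Ad_\QQ^\times$. Apply Mellin inversion for each $\gt d$, move to the critical line, and use Theorem \ref{thm:mv}. Apart from the residue for $\mu=1$, the contribution to $B(\mu)$ is
\[
\lea m^{20\kappa}Z^{1/2}(m^2/D)^{1/4-\sigma}(1+|t_\mu|)\ll Zm^{-0.9\sigma}(1+|t_\mu|).
\]
For the last step we used $Z=m^{-\kappa-20c}(m^2/D)^{1/2}$ and $D\ll m$. The residue is $\gea Z$, by (\ref{eq:sieve}) and Siegel's bound for $L(1,\chi_K)$. So the mean value $\Sigma_0$ of $\Sigma$ is $\gea X/\sqrt D$.

By Fourier inversion and Lemma \ref{lem:count},
\[
\frac1{\operatorname{vol}(G)}\sum_\mu\frac{|A(\mu)|^2}{1+t_\mu^2}=\frac12\sum_{\gt p,\gt p'}\ \sum_{t:\,[\gt p]=[\gt p'a_t]}e^{-|t|}\ll\frac{P^2}{\sqrt D}.
\]
Parseval's identity now gives $\int_G|\Sigma-\Sigma_0|^2\lea m^{-1.8\sigma}X^2/\sqrt D$. So the set on which $\Sigma<\frac12\Sigma_0$ has measure $\lea m^{-1.8\sigma}\sqrt D$. Let $\mathcal E$ consist of the cells $I$ such that this set contains $[y_Ia_t]$ for all $|t|<1$. Then $\#\mathcal E\le m^{-\sigma}\sqrt D$. For each $I\notin\mathcal E$ we obtain $\gea X/\sqrt D$ distinct rough ideals $\gt p\gt k$. They have the required properties, except that their norms may not be square-free.

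\emph{The remaining cells.} Let $I\in\mathcal E$. Then $\sqrt D\geq m^\sigma$, because $\mathcal E$ is not empty. The lattice $\Lambda=D^{-1/4}\Lambda_{y_I}$ has covolume $1$ and minimum at least $1$. Set $H=(X/\sqrt D)^{1/2}\geq m^{1/5}$, and let $W(\mathbf v)=W_1(\mathbf v_1\mathbf v_2)W_2(\frac12\log(\mathbf v_1/\mathbf v_2))$ on the positive quadrant. We sum $W(\mathbf v/H)$ over the vectors that satisfy (\ref{eq:local}) and correspond to multiples of $\gt d$.

The indicator function of $\OO_p^\times$ in $\OO_p$ is a signed sum of at most four indicator functions of sublattices. For $p|g$, that of $U_p$ is the average of that of $\OO_p^\times$ and the Legendre symbol of the norm. So our sum is a combination of $\lea1$ sums
\begin{equation}\label{eq:poisson}
\sum_{\mathbf v\in\Lambda'}W(\mathbf v/H)\prod_{p|g_1}\left(\frac{\Nm(\gamma y_I^{-1})_p}p\right)=\frac{H^2}{kg_1^2}\sum_{\mathbf w\in\Lambda'^*}\mathcal G(\mathbf w)\widehat W(H\mathbf w/g_1).
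\end{equation}
Here $g_1|g$, the sublattice $\Lambda'\subset\Lambda$ has index $k$ prime to $g_1$, and $\mathcal G$ is the complete sum modulo $g_1$ that arises from Poisson summation.

Modulo a prime $p|g_1$, the Legendre symbol is constant on each punctured line through the origin, and its sum over the $p+1$ lines is zero. Summing line by line gives $|\mathcal G|\le g_1$, and $\mathcal G(0)=0$ unless $g_1=1$. The dual lattice $\Lambda'^*$ has covolume $1/k$ and minimum at least $1/k$, so it has $O(kR^2+kR)$ non-zero vectors of length at most $R$. Hence the terms with $\mathbf w\ne0$ contribute $O(g_1+H)$ to (\ref{eq:poisson}).

Our sum is therefore $C_0H^2/\Nm\gt d$ with an error $\lea g+H$, where $C_0\gea1$ is $\widehat W(0)$ times the density of (\ref{eq:local}). Since $H^2/g\gg m^{-20c}\sqrt D\geq m^{\sigma-20c}$, the errors remain negligible after summation over $\gt d$. By (\ref{eq:sieve}) we obtain $\gea H^2=X/\sqrt D$ rough ideals.

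\emph{Square factors.} Let $I$ be any cell, and again put $H^2=X/\sqrt D$. An imprimitive rough ideal is divisible by an integer $k\geq m^\kappa$. As $[y_I]$ is thick, there are $\ll\sum_kH^2/k^2\ll H^2m^{-\kappa}$ of these among our ideals. It remains to count the primitive $\gt n=\gt p^2\gt k$ with $\Nm\gt p\geq m^\kappa$.

When $\Nm\gt p\le X^{1/3}$, fix $\gt p$ and apply Lemma \ref{lem:count} to $\gt k$. This gives $O(H^2m^{-\kappa}+X^{1/3})$ ideals. Otherwise fix $\gt k$, whose norm is at most $4X^{1/3}$. Then $[\gt p]$ lies in $\lea1$ unit arcs, and Lemma \ref{lem:count} gives a total $\lea H^2X^{-1/3}+X^{1/3}$. Since $H^2\gg m^{1/2-20c}$, all these ideals may be discarded.
\end{proof}

\subsection{Independence}

Fix a character $\chi_0$ modulo $N$. On sequences $b(n)$, indexed by the positive integers prime to $N$, define Hecke operators for $(k,N)=1$ by
\[
(T_kb)(n)=\sum_{d|(k,n)}\chi_0(d)b(kn/d^2).
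\]
Let $\mathcal K$ be a set of fields as above. Suppose that for each $K\in\mathcal K$ we are given a unitary character $\psi_K$ of $U$, trivial on $U_p$ for $p\nmid N$, whose value on the ideal $(n)$ is $\chi_0\chi_K(n)$ for positive $n$ prime to $N$.

Let $\mathcal H_K(Y)$ be the space of functions $\Phi$ on $\Ad_K^\times/K^\times$ such that $\Phi(yu)=\psi_K(u)\Phi(y)$ for $u\in U$, such that $\Phi(\bar y)=\Phi(y)$, and such that $t\mapsto\Phi(ya_t)$ is locally constant wherever $[ya_t]\notin\mathcal J(Y)$. Set
\[
b_\Phi(n)=\sum_{\Nm\gt n=n}\Phi(\gt n),\qquad(T_k\Phi)(y)=\sum_{\Nm\gt k=k}\Phi(y\gt k).
\]
Then $b_{T_k\Phi}=T_kb_\Phi$, and $T_k$ maps $\mathcal H_K(Y)$ to $\mathcal H_K(kY)$ by (J1).

\begin{prop}\label{prop:indep}
Consider the space of $(\Phi_K)\in\bigoplus_{K\in\mathcal K}\mathcal H_K(m^{3c})$ such that $\sum_Kb_{\Phi_K}(n)=0$ for all $n\le m^{1-10c}$ prime to $N$. Modulo the tuples that vanish almost everywhere, its dimension is $\lea1$.
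\end{prop}
\begin{proof}
Let $\mathcal C_K$ be the space of vectors $x=(x_I)$ indexed by the cells of $K$, with norm $\|x\|^2=D^{-1/2}\sum|x_I|^2$. A function $\Phi\in\mathcal H_K(m^{6c})$ is determined almost everywhere by its vector $x_I=\Phi(y_I)$. Let $\mathcal L$ be the $\ell^2$-space on the square-free $n\in[X,4X]$ prime to $N$.

By (J2), an ideal $\gt n$ of such a norm has its class in some cell $I(\gt n)$. So $\Phi(\gt n)=\varepsilon(\gt n)x_{I(\gt n)}$, where $\varepsilon(\gt n)$ is a value of $\psi_K$ that does not depend on $\Phi$. Define $\mathsf B_K:\mathcal C_K\to\mathcal L$ and $\mathsf A_K:\mathcal L\to\mathcal C_K$ by
\[
(\mathsf B_Kx)(n)=\sum_{\Nm\gt n=n}\varepsilon(\gt n)x_{I(\gt n)},\qquad(\mathsf A_Kb)_I=\frac1{2\#S_I}\sum_{\gt n\in S_I}\overline{\varepsilon(\gt n)}\,b(\Nm\gt n).
\]
Thus $\mathsf B_Kx$ is the restriction of $b_\Phi$. By the Cauchy--Schwarz inequality and Lemmas \ref{lem:count} and \ref{lem:rough}, the operator norms satisfy
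\begin{equation}\label{eq:norms}
\|\mathsf B_K\|\lea X^{1/2},\qquad\|\mathsf A_K\|\lea X^{-1/2}.
\end{equation}

\emph{One field.} The ideals with the same norm as $\gt n\in S_I$ are the $\gt a\bar{\gt b}$ with $\gt a\gt b=\gt n$. Interchanging $\gt a$ and $\gt b$ does not change $\Phi(\gt a\bar{\gt b})$, and the two trivial factorizations each give $\Phi(\gt n)$. So the vector $x$ of $\Phi$ satisfies
\begin{equation}\label{eq:onefield}
\mathsf A_K\mathsf B_Kx=x+\mathsf O_Kx,\qquad(\mathsf O_Kx)_I=\frac1{\#S_I}\sum_{\gt n\in S_I}\ \sum_{\{\gt a,\gt b\}}\overline{\varepsilon(\gt n)}\varepsilon(\gt a\bar{\gt b})x_{I(\gt a\bar{\gt b})},
\end{equation}
where the inner sum is over unordered non-trivial factorizations. If $I\notin\mathcal E$, we name the factors so that $\Nm\gt a>\sqrt D$. If $I\in\mathcal E$, we name them so that $\Nm\gt b\le2\sqrt X$. In both cases $\Nm\gt b\geq m^\kappa$ and $[\gt a\bar{\gt b}]=[\gt n][\bar{\gt b}]^2$.

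By Lemma \ref{lem:count}, a given $\gt b$ occurs for
\[
\ll\frac X{\sqrt D\,\Nm\gt b}+1\ll\Delta_I\frac X{\sqrt D\,\Nm\gt b}
\]
ideals $\gt n\in S_I$, where $\Delta_I=1$ for $I\notin\mathcal E$ and $\Delta_I=m^{10c}$ for $I\in\mathcal E$. Hence $|\mathsf O_K(I,I')|\lea\Delta_IM_\kappa(I,I')$. Let $\Delta$ be the diagonal matrix with entries $\Delta_I$. We apply the Lieb--Thirring inequality $\tr((BAB)^j)\le\tr(B^jA^jB^j)$ for positive semi-definite matrices \cite{LT}, and then Lemma \ref{lem:walk}, to obtain
\begin{equation}\label{eq:O}
\|\mathsf O_K\|_{2j}^{2j}\lea\tr(\Delta^jM_\kappa^{2j}\Delta^j)\lea D^{-1/2}\bigl(\sqrt D+m^{20cj}\#\mathcal E\bigr)\lea1.
\end{equation}
The last step uses $20cj=\sigma$.

\emph{Separating the fields.} Let $\Pi_K$ be the average of $\chi_K(\ell)\bar\chi_0(\ell)T_{\ell^2}$ over the primes $\ell\nmid N$ in $(m^c,2m^c]$. For $\Phi\in\mathcal H_{K'}(m^{3c})$ we have $\Pi_K\Phi\in\mathcal H_{K'}(m^{6c})$, and
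\[
\bar\chi_0(\ell)(T_{\ell^2}\Phi)(y)=\chi_{K'}(\ell)\Phi(y)+\bar\chi_0(\ell)\sum_{\Nm\gt l=\ell}\Phi(y\gt l^2).
\]
The average of $\chi_K\chi_{K'}(\ell)$ is $1$ if $K=K'$. Otherwise it is $\lea m^{-c/10}$, by (\ref{eq:pnt}). Each $[y_I\gt l^2]$ lies in a cell, by (J1) and the thickness of $[y_I]$. So if $x$ is the vector of $\Phi$, then the vector of $\Pi_K\Phi$ is
\[
\delta_{K,K'}x+\mathsf R_{K,K'}x.
\]
Here $\mathsf R_{K,K'}$ is the sum of a scalar of size $\lea m^{-c/10}$ and a matrix whose entries are $\lea M_c(I,I')$. Put $k=\lceil3/c\rceil\geq j$. Since $\dim\mathcal C_{K'}\lea\sqrt m$, Lemma \ref{lem:walk} gives
\begin{equation}\label{eq:R}
\|\mathsf R_{K,K'}\|_{2k}\lea1.
\end{equation}

\emph{Conclusion.} Let $(\Phi_K)$ be as in the statement, with vectors $(x_K)$. For each $K$, the sequence $\Pi_K\sum_{K'}b_{\Phi_{K'}}$ vanishes for $n\le\frac14m^{1-12c}$, and hence on $[X,4X]$. Applying $\mathsf A_K$ and using (\ref{eq:onefield}), we find
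\[
x_K+\mathsf O_Kx_K+\sum_{K'}\mathsf A_K\mathsf B_{K'}\mathsf R_{K,K'}x_{K'}=0.
\]
So $(x_K)$ lies in the $(-1)$-eigenspace of a fixed operator $\mathsf K$ on $\bigoplus\mathcal C_K$. This operator has $\lea1$ blocks, so $\|\mathsf K\|_{2k}\lea1$ by (\ref{eq:norms}), (\ref{eq:O}) and (\ref{eq:R}). The dimension of the eigenspace is at most $\|\mathsf K\|_{2k}^{2k}\lea1$.
\end{proof}

\section{Mock Theta Functions}\label{sec:mock}

In \S\S\ref{sec:split}--\ref{sec:step} we fix a family $h_\omega$, for $\omega\in V_{m,\alpha}$, as in Lemma \ref{lem:vector}, with pole order less than $\frac1{24}$. Then $\eta\hat h_\omega$ decays exponentially at every cusp.

\subsection{The Isotropic Case}\label{sec:split}

\begin{lem}\label{lem:split}
If $m$ is large then $6m$ is not a square.
\end{lem}
\begin{proof}
Suppose that $m=6k^2$. Let $E(\tau,w)=\sum v^w|_1\gamma$ be the Eisenstein series for the cusp $\infty$ of $\Gamma(N)$. By Hecke \cite{He2} it continues to $w=0$, where it is a holomorphic modular form. The $\bar\tau$-derivative of $\eta\hat h_\omega$ is a non-zero multiple of $v^{-1/2}\eta\overline{\theta_{\bar\omega}}$. So by Stokes' theorem the Petersson product of $E(\cdot,0)\eta$ and $\theta_{\bar\omega}$ vanishes. Unfolding the integral, we see that the continuation of
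\begin{equation}\label{eq:unfold}
\Gamma(w+\tfrac12)\sum_{s>0}\chi_{12}(s)\omega(ks)s^{-2w}
\end{equation}
vanishes at $w=0$, for every $\omega\in V_{m,\alpha}$.

Let $k_1$ be the largest divisor of $12k$ composed of primes dividing $k$. Let $\lambda$ be a character modulo $12k$ with $\lambda_p(-1)=\alpha_p$ for all $p|m$, whose component $\lambda_1$ modulo $k_1$ is primitive. The function $\omega$ supported on $k\ZZ$ with $\omega(ks)=\lambda(s)$ lies in $V_{m,\alpha}$. Let $\lambda^*$ be the odd primitive character that induces $\lambda\chi_{12}$. It is ramified at every $p|k$. So the value of (\ref{eq:unfold}) at $0$ is
\[
\sqrt\pi\,L(0,\lambda^*)\prod_{p|6,\ p\nmid k}(1-\lambda^*(p)).
\]
This is non-zero provided that $\lambda_1(p^2)\ne1$ for the primes in the product, since all characters modulo $12$ are real.

The characters modulo $k_1$ with the prescribed signs form a coset of the annihilator of the group generated by the local signs. Counting prime by prime, a proportion $\gg(\log\log k)^{-2}$ of them are primitive. If $p\in\{2,3\}$ and $p^{2i}$ lies in the group of signs, then $p^{4i}\equiv1\bmod k_1$, so $i\gg\log k$. Hence only a proportion $O(1/\log k)$ of the characters have $\lambda_1(p^2)=1$. For large $k$ a suitable $\lambda$ exists, and this is a contradiction.
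\end{proof}

From now on $K_0$ is a real quadratic field.

\subsection{Reduction to Weight One}

Identify $(r,s)$ with $6r+s\sqrt{6m}\in K_0$. Its real embeddings are $12\sqrt m\,(x_+,-x_-)$. Choose a totally positive unit $\epsilon_1=e^{t_1}>1$ that preserves $\ZZ^2$ and acts trivially on it modulo $N$. The average of $\vartheta_{\omega,t}$ over $0<t<t_1$ is
\[
\vartheta_\omega=\sum_{x\in\ZZ^2}\varphi_\omega(x)\saw(x)q^{Q(x)}.
\]
Here, with $t(x)=\frac12\log|x_+/x_-|$, we set $\saw(x)=2\sgn(s)(1-t(x)/t_1)$ if $Q(x)>0$ and $0<t(x)<t_1$, and $\saw(x)=0$ otherwise. The boundary $r=0$ does not matter, since $\omega(0)=0$.

\begin{lem}\label{lem:wt1}
The functions $F_\omega=\eta h_\omega-\vartheta_\omega$ form a family of cusp forms of Weil type. Moreover, for every $n<0$,
\begin{equation}\label{eq:hecke}
\sum_{x\in\ZZ^2/\langle\epsilon_1\rangle,\ Q(x)=n/N}\varphi_\omega(x)\sgn(r)=0.
\end{equation}
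\end{lem}
\begin{proof}
Let $R_\omega$ be the average of $R_{\omega,t}$. By (\ref{eq:zwegers}), the family $F_\omega-R_\omega$ has Weil type and decays exponentially at every cusp. Unfolding gives
\[
R_\omega=\frac1{t_1}\sum_{x\in\ZZ^2/\langle\epsilon_1\rangle}\varphi_\omega(x)q^{Q(x)}\int_\RR\sgn(\nu_t(x))\beta(\nu_t(x)^2v)\,dt.
\]
If $Q(x)>0$ then the integrand is odd about $t(x)$, so the integral vanishes. If $Q(x)<0$ then $\nu_t(x)=2\sgn(r)|Q(x)|^{1/2}\cosh(t-t(x))$, and the $v$-derivative of the integral is $-\sgn(r)e^{4\pi Q(x)v}/v$.

So $v\,\overline{\partial R_\omega/\partial\bar\tau}$ is a holomorphic form $F^*$ of weight one on $\Gamma(N)$. Up to a common factor, its coefficients are the conjugates of the sums in (\ref{eq:hecke}). Stokes' theorem, applied to $(F_\omega-R_\omega)F^*\,d\tau$, shows that $F^*$ has Petersson norm zero. This proves (\ref{eq:hecke}), and hence $R_\omega=0$.
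\end{proof}

Extend $\alpha$ to a Dirichlet character $\chi$ modulo $2m$. Then $\chi\in V_{m,\alpha}$. By (\ref{eq:gamma0}), the form $F_\chi(N\tau)$ has level $N^2$ and character $\chi_0=\chi\chi_{12}\chi_{K_0}$.

Since $(25m-6)-25(m-6)=144$, we can choose $s_0\in\ZZ_N^\times$, equal to $1$ or $5$ at $2$ and $3$ and to $1$ elsewhere, such that $ms_0^2-6\in n_0\ZZ_N^\times$ for some $n_0|144$. For $n$ prime to $N$, let $b(n)$ and $b_\vartheta(n)$ be the coefficients of $q^{n_0n/N}$ in $\eta h_\chi$ and $\vartheta_\chi$. Newform theory gives
\begin{equation}\label{eq:decomp}
b=b_\vartheta+\sum_\rho c_\rho\lambda_\rho,\qquad c_\rho\ne0,
\end{equation}
where each $\rho$ is unramified outside $N$ and has determinant $\chi_0$.

\subsection{Ramification}

The level $N^2$ is too large for our purposes. The next lemma uses the Weil type condition to place the forms in (\ref{eq:decomp}) that are induced from real fields in the setting of \S\ref{sec:real}.

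Let $K$ be as in \S\ref{sec:class}, and let $p|N$. Every element of $U_p$ has the form $aw^2$ with $a\in\ZZ_p^\times$, where $w\in\OO_p^\times$ if $p$ is odd, and $w$ is a unit of the order of discriminant $D/4$ if $p=2$. For odd $p|D$ this holds because $\OO_p^\times/\ZZ_p^\times$ is a pro-$p$ group. For $p|g$ it follows from the definition of $U_p$. For $p=2$ it holds because $8|f$.

\begin{lem}\label{lem:ram}
Suppose that $\rho$ occurs in (\ref{eq:decomp}) and is induced from a character $\psi$ of a real quadratic field $K$. Then $\psi$ restricts to the idele class character of $\chi_0\chi_K$ on $\Ad_\QQ^\times$. For $p|N$ and $a,w$ as above,
\begin{equation}\label{eq:psiK}
\psi(aw^2)=\psi(a\Nm w)\cdot\begin{cases}1&\text{if }p|D,\\ \left(\frac{\Nm w}p\right)&\text{if }p|g.\end{cases}
\end{equation}
In particular, $\psi_K=\psi|_U$ does not depend on the choice of $\rho$ or $\psi$.
\end{lem}
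\begin{proof}
The first claim is the formula for the determinant of an induced representation. For (\ref{eq:psiK}) we must compute $\psi(w/\bar w)$, and this is unchanged when $\rho$ is twisted. Let $F'_\omega$ be the projection of $F_\omega$ to $S_{[\rho]}$. This is a non-zero family of Weil type, so by irreducibility $F'_\omega\ne0$ for every $\omega\ne0$.

Let $p|g$. The factor $\SL_2(\mathbb F_p)$ of $\SL_2(\ZZ/N\ZZ)$ acts on the span of the $F'_\omega$ through a half of a Weil representation, of dimension $\frac12(p\pm1)$. So such a representation occurs in the restriction of $\pi_p$ to $\SL_2(\ZZ_p)$. Twist $\pi$ so that its central character is trivial on $1+p\ZZ_p$. Then $\pi_p$ has vectors fixed by the first congruence subgroup of $\GL_2(\ZZ_p)$.

By the tame local Langlands correspondence (see \cite{BH}), these vectors form the principal series or cuspidal representation of $\GL_2(\mathbb F_p)$ attached to the two characters by which inertia acts. For $p\geq5$, its restriction to $\SL_2(\mathbb F_p)$ has a constituent of dimension $\frac12(p\pm1)$ only if the ratio of these characters has order $2$. So $w\mapsto\psi(w/\bar w)$ is the unique character of order $2$ of $\OO_p^\times/\ZZ_p^\times$, which is $(\frac{\Nm w}p)$.

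Now let $p|D$. Put $m_1=\gcd(m,2\rad(m))$. The space $V_{m,\alpha}$ contains a non-zero $\omega$ supported on the multiples $r=um/m_1$. To construct it, take a product of functions of the $p$-components of $u\bmod2m_1$, with parities $\alpha_p$. At odd primes choose them with mean zero, and if $4|m$ choose the factor at $2$ to change sign under $u\mapsto u+4$.

Let $m_2$ be the product of the primes at least $5$ that divide $m$ exactly once. Then $48m_2Q$ is integral on the support of $\varphi_\omega$. By (\ref{eq:gamma0}), the non-zero form $F'_\omega(48m_2\tau)$ has level $48m_2N$ and involves only characters modulo $24\rad(m)$. So after twisting we may assume that the conductor of $\rho$ divides $48m_2N$, and that the conductor of $\det\rho$ divides $24\rad(m)$.

Put $k=\operatorname{ord}_p(6^{18}m)$, and let $\gt f$ be the conductor of $\psi$. We have shown that $\operatorname{ord}_p(d_K\Nm\gt f)\le\max(k,2)$. Also $w/\bar w\equiv1$ modulo $\frac12\sqrt D$ at $p$. So it suffices to check that $\gt f$ divides $\frac12\sqrt D$ at the primes $\gt p|p$.

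If $p$ ramifies in $K$, then $\operatorname{ord}_{\gt p}\gt f\le\max(k-1,1)\le\operatorname{ord}_p(D/4)$, as required. If $p$ is unramified, then $k\geq2$ and $\operatorname{ord}_{\gt p}(\frac12\sqrt D)\geq\lfloor k/2\rfloor$. If $p$ is inert, or is split with equal exponents in $\gt f$, then $\operatorname{ord}_{\gt p}\gt f\le k/2$. If $p$ is split with unequal exponents, then the larger is the conductor exponent of $\det\rho$, and this is also at most $\lfloor k/2\rfloor$.
\end{proof}

The lemma applies to the conjugate character $\psi^c$ as well. So for such $\rho$ we have
\begin{equation}\label{eq:dihedral}
\lambda_\rho=b_\Phi\quad\text{with}\quad\Phi=\tfrac12(\psi+\psi^c)\in\mathcal H_K(1),
\end{equation}
and this $\Phi$ is invariant under $a_t$.

\subsection{The Step Function}\label{sec:step}

The indefinite theta series fits into the same framework. What distinguishes it from the cusp forms is that it has jumps.

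\begin{lem}\label{lem:step}
There are an absolute constant $Y_0$ and a function $\Phi_\vartheta\in\mathcal H_{K_0}(Y_0)$, for the character $\psi_{K_0}$ prescribed by Lemma \ref{lem:ram}, such that $b_\vartheta=b_{\Phi_\vartheta}$. Let $k$ run over the positive integers composed of primes $\ell\nmid N$ that split in $K_0$. Then every non-trivial linear combination of the $T_k\Phi_\vartheta$ has a jump along some orbit of $a_t$.
\end{lem}
\begin{proof}
For an idele $y$ of $K_0$, set $\varphi(y)=\varphi_\chi(r,s)$ if $y$ is a unit at the primes outside $N$ and its component at $N$ is $(r,s)\in\ZZ_N^2$ with $ms^2-6r^2\in n_0\ZZ_N^\times$. Set $\varphi(y)=0$ otherwise. The sum
\[
\Phi(y)=\sum_{\gamma\in K_0^\times}\varphi(\gamma y^{-1})\saw((\gamma y^{-1})_\infty)
\]
is locally finite, and $b_\Phi=b_\vartheta$.

For $a\in\ZZ_N^\times$ we have $\Phi(ya)=\overline{\chi\chi_{12}}(a)\Phi(y)$. So $\Ad_\QQ^\times$ acts by the idele class character of $\chi\chi_{12}=\chi_0\chi_{K_0}$. An element $u_0+u_1\sqrt{6m}$ of $\OO_p^\times$ acts on $(r,s)$ modulo $(2m,12)$ as multiplication by $u_0$. If it equals $aw^2$, then $u_0\equiv a\Nm w\bmod12m$. So $U$ acts on $\Phi$ by the formula (\ref{eq:psiK}).

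Away from its jumps, the derivative of $\Phi(ya_t)$ is a constant multiple of $\Phi^+(y)$, where
\[
\Phi^\pm(y)=\sum_{\gamma\in K_0^\times/\langle\epsilon_1\rangle}\varphi(\gamma y^{-1})\,\varsigma^\pm((\gamma y^{-1})_\infty),\qquad\varsigma^+=\sgn(s)\mathbf 1_{Q>0},\quad\varsigma^-=\sgn(r)\mathbf 1_{Q<0}.
\]
These are functions on a finite ray class group, and they are translates of each other by $(1,-1)_\infty$. Conjugation sends $s$ to $-s$, so it preserves $\Phi^-$. Hence (\ref{eq:hecke}) gives $\Phi^-(\gt p)=0$ for every split prime $\gt p\nmid N$. Every ray class contains such primes, so $\Phi^\pm=0$. Thus $\Phi$ is a step function.

A jump occurs only where $\varphi(\gamma y^{-1})\ne0$ and $(\gamma y^{-1})_\infty$ has $r=0$, for some $\gamma$. Then $2^83^9\gamma\in\Lambda_y$ has $|\mathbf v_1|=|\mathbf v_2|=O(1)$, so $[y]\in\mathcal J(Y_0)$ for an absolute $Y_0$. Put $\Phi_\vartheta(y)=\frac12(\Phi(y)+\Phi(\bar y))$. It has the same coefficients as $\Phi$. It also has the same jumps, since $\saw(r,s)$ and $\saw(r,-s)$ have the same jump across $r=0$.

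Let $y_0^{-1}$ be the idele equal to $(1,s_0)$ at $N$, to $\sqrt{6m}$ at infinity, and to $1$ elsewhere. Let $\gt c$ be a fractional ideal prime to $N$. The $\gamma$ that contribute to the jump at $y_0\gt c$ are the rational generators of $\gt c$. Since $\varphi$ and $\saw$ are both odd, $\gamma$ and $-\gamma$ contribute equally. So this jump is non-zero exactly when $\gt c$ is generated by a rational number.

It follows that if $\gt l$ is a primitive ideal of norm $l$, then the jump of $T_k\Phi_\vartheta$ at $y_0\gt l^{-1}$ is zero for $k<l$ and non-zero for $k=l$. Taking $l$ to be the largest $k$ that occurs in a given linear combination proves the last claim.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c$ as in (\ref{eq:params}). Suppose that $m$ is large, and that a mock theta function with shadow of conductor $m$ has pole order at most $\frac1{24}-m^{-c}$. By Lemmas \ref{lem:vector} and \ref{lem:split} we are in the situation of (\ref{eq:decomp}). We have $\eta h_\chi=O(q^{m^{-c}})$, so $b(n)=0$ for $n<\frac16m^{1-c}$.

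There are $\lea1$ real characters $\lambda$ modulo $N$. By (\ref{eq:pnt}) and orthogonality, there is a prime $\ell_0\lea1$ such that $\lambda(\ell_0)=\lambda(-1)$ for all of them. This prime splits in every real quadratic field unramified outside $N$, and is inert in every imaginary one. Define
\[
T^*=T_{\ell_0}\prod_\nu\bigl(T_{\ell_0}^2-\nu\chi_0(\ell_0)\bigr),
\]
where $\nu$ runs over the five non-zero numbers in (\ref{eq:exotic}). Then $T^*$ is a non-trivial combination of the $T_{\ell_0^i}$ with $i\le11$. Each $\lambda_\rho$ is an eigenvector of $T^*$, and the eigenvalue is zero unless $\rho$ is induced from a real quadratic field.

Let $\ell\nmid N$ be a prime in $(\frac12m^c,m^c]$ that splits in $K_0$. By (\ref{eq:decomp}), (\ref{eq:dihedral}) and Lemma \ref{lem:step},
\[
T_\ell T^*b=\sum_Kb_{\Phi_{K,\ell}},\qquad\Phi_{K,\ell}\in\mathcal H_K(m^{3c}),
\]
where $\Phi_{K_0,\ell}$ differs from $T_\ell T^*\Phi_\vartheta$ by a function without jumps. This sequence vanishes for $n\le m^{1-10c}$. By Lemma \ref{lem:step}, the tuples $(\Phi_{K,\ell})_K$ for different $\ell$ are linearly independent modulo those that vanish almost everywhere. By (\ref{eq:pnt}) there are $\gg m^c/\log m$ of them. For large $m$ this contradicts Proposition \ref{prop:indep}.
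\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
By Theorem \ref{thm:main} the conductors that occur are at most $m_\delta=\max(m_0,(\frac1{24}-\delta)^{-1/c})$. The first claim follows, since $\sum_\alpha\dim\mathcal T_{m,\alpha}<m$.

Let $\phi$ have index $M$. Skoruppa's decomposition of $\Theta_M$ gives $\phi=\sum_{d^2|M}\sum_\alpha\phi_{d,\alpha}(\tau,dz)$, where $\phi_{d,\alpha}$ has index $m=M/d^2$ and its vector of theta-coefficients takes values in $V_{m,\alpha}$. Each $\phi_{d,\alpha}$ is a mock Jacobi theta function of pole order at most $\delta$. By Schur's lemma its shadow is determined by $(m,\alpha)$ up to a scalar, and it vanishes if $m>m_\delta$. For each $(m,\alpha)$ that admits such a form with non-zero shadow, choose one. These are the $\phi_i$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In both parts the growth condition for weak forms is automatic, because the pole order is less than $1$.

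(1) Put $a=6u^2-1=4m+1$. The map $(r,s)\mapsto(ar+2mus,12ur+as)$ is multiplication by the unit $e^t=a+2u\sqrt{6m}$, which has norm $1$. It fixes $r\bmod2m$ and multiplies $s\bmod12$ by $5$. So it changes the sign of $\varphi_\omega$ for every odd $\omega$, and $R_{\omega,t}=-R_{\omega,0}$.

By (\ref{eq:zwegers}), $h_\omega=\vartheta_{\omega,t}/2\eta$ is a mock theta function with completion (\ref{eq:hhat}), and the family transforms by the Weil representation of $-r^2/4m$. Taking $\omega=\mathbf 1_r-\mathbf 1_{-r}$ gives the theta-coefficients of a mock Jacobi theta function of index $m$, whose shadow has conductor $m$.

Up to sign, the vectors that contribute to $\vartheta_{\omega,t}$ lie in the cone spanned by $(0,1)$ and $(2mu,a)$. In terms of $k=us-2r$ they satisfy $k,s\geq1$ and $\frac1u\le\frac sk\le6u-\frac1u$, and we have
\[
2(ms^2-6r^2)=6uks-3k^2-s^2.
\]
The substitution $s\mapsto6uk-s$ preserves this form and these conditions, so in bounding the form we may assume that $s/k\le3u$. Then its value is $ks(6u-3k/s-s/k)\geq3u-\frac1u\geq2u$. Hence $Q\geq u/24m>1/(30\sqrt m)$, as required.

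(2) For an odd prime $p$, let $W_p^\pm(a)$ be the even and odd parts of the Weil representation of $ax^2/p$ on $\ZZ/p\ZZ$. Define $W_2^\pm(a)$ in the same way from $ax^2/8$ on $\ZZ/4\ZZ$. If $n$ is even and square-free, then $\Theta_n$ is the tensor product over $p|n$ of these Weil representations, with $a=n/p$. So we have submodules
\begin{align*}
A&=W_2^-(3)\otimes W_5^-(4)\otimes W_7^+(3)\subset\Theta_{70},\\
B&=W_2^-(7)\otimes W_3^-(1)\otimes W_5^-(1)\otimes W_\ell^-(30)\subset\Theta_{30\ell},\\
C&=W_2^-(1)\otimes W_3^-(1)\otimes W_5^+(2)\otimes W_7^+(2)\otimes W_\ell^-(210)\subset\Theta_{210\ell}.
\end{align*}
The factors at $2$ and $3$ are one-dimensional. On their total product $\tau\mapsto\tau+1$ acts by $\ex(\frac{11}8+\frac23)=\ex(\frac1{24})$, so this product is the character of $\eta$.

For odd $p$, the module $W_p^\pm(a)$ depends only on the square class of $a$, and its dual is $W_p^\pm(-a)$. So the two factors at $7$ are dual to each other. So are the two factors at $\ell$, since $-7$ is a square modulo $\ell$. Finally $W_5^-(4)\simeq W_5^-(1)$ is two-dimensional. Its symmetric square is the irreducible representation of $\SL_2(\mathbb F_5)$ on which translation has eigenvalues $1$ and $\ex(\pm\frac25)$. This is $W_5^+(2)$, which is self-dual.

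Let $S\subset A\otimes B$ be the part that is symmetric in the two factors at $5$. We have shown that $S\otimes C$ contains a vector $\sum_i\mathbf s_i\otimes\mathbf c_i$ that transforms by the character of $\eta$, where $(\mathbf s_i)$ and $(\mathbf c_i)$ are bases. Map $A\otimes B$ to modular forms of weight one by setting $z=0$ and multiplying. Then
\[
\phi(\tau,z)=\frac1{\eta(\tau)}\sum_i\mathbf s_i(\tau)\mathbf c_i(\tau,z)
\]
transforms as a Jacobi form of weight $1$ and index $210\ell$.

The modules $A$ and $B$ are even, so setting $z=0$ is injective on each. Since $S$ contains a non-zero pure tensor, the functions $\mathbf s_i(\tau)$ do not all vanish, and so $\phi\ne0$. The elements of $A$ involve only the $\theta_{70,r}$ with $r$ odd, so $\mathbf s_i=O(q^{1/280})$. Therefore the pole order of $\phi$ is at most $\frac1{24}-\frac1{280}=\frac4{105}$.
\end{proof}

\end{document}
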